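\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\abs}[1]{\lvert {#1} \rvert}
\newcommand{\norm}[1]{\lVert {#1} \rVert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\sP}{{\mathcal{P}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Sharp bounds on signature pairs by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halfpap and Lebl bounded the ratio of negative to positive eigenvalues of a
real polynomial $r$ on $\C^n$ for which $r(z,\bar z)\norm{z}^{2d}$ is a squared
norm. They showed that their bound, $\binom{n-1+d}{d}-1$, is sharp when $d=1$
and has the right order of growth in $d$. We give a short proof of all of these
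statements by elementary linear algebra. One interpolation argument replaces
their three families of examples, and it shows that the bound is in fact sharp
for every $n$ and $d$.
\end{abstract}

\maketitle

\section{Introduction}

A real polynomial $r(z,\bar z)$ on $\C^n$ is called a \emph{squared norm} if
it equals $\norm{h(z)}^2$ for a holomorphic polynomial mapping $h$. A positive
polynomial need not have this form. However, Quillen~\cite{Quillen} and Catlin
and D'Angelo~\cite{CD} showed that a bihomogeneous polynomial that is positive
away from the origin belongs, for some $d$, to the class
\begin{equation}
\Psi_d=\{\,r \text{ bihomogeneous} :
r(z,\bar z)\norm{z}^{2d}\text{ is a squared norm}\,\}.
\end{equation}

To measure how far a real polynomial is from being a squared norm, diagonalize
its Hermitian matrix of coefficients. The result is a decomposition
\begin{equation}\label{eq:decomp}
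r(z,\bar z)=\norm{f(z)}^2-\norm{g(z)}^2
=\sum_{j=1}^{N_+}\abs{f_j(z)}^2-\sum_{j=1}^{N_-}\abs{g_j(z)}^2
\end{equation}
with linearly independent holomorphic polynomials
$f_1,\dots,f_{N_+},g_1,\dots,g_{N_-}$. By the law of inertia, all such
decompositions give the same pair $(N_+,N_-)$, the \emph{signature pair}
of~$r$. Halfpap and Lebl~\cite[Theorem 1.1]{HL} determined how large $N_-/N_+$
can be when $d=1$.

\begin{thm}[Halfpap--Lebl]\label{thm:d1}
Let $n\geq 2$.
\begin{enumerate}[(i)]
\item If $r$ is a nonzero real polynomial on $\C^n$ and
$r(z,\bar z)\norm{z}^2$ is a squared norm, then $N_-/N_+<n-1$.
\item For every $\varepsilon>0$, some such $r$ has
$N_-/N_+\geq n-1-\varepsilon$.
\end{enumerate}
\end{thm}

For general $d$ they proved that $N_-/N_+\leq\binom{n-1+d}{d}-1$, and they
found $r\in\Psi_d$ with $N_-/N_+\geq C_nd^{n-1}$, where $C_n>0$ depends only on
$n$ \cite[Theorem 1.2]{HL}. They showed that the upper bound is sharp for
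$n=2$, but did not expect it to be sharp in general. We prove the following
statement, which contains both of their theorems.

\begin{thm}\label{thm:main}
Let $n\geq 2$, $d\geq 1$, and $L=\binom{n-1+d}{d}$.
\begin{enumerate}[(i)]
\item If $r$ is a nonzero real polynomial on $\C^n$ and
$r(z,\bar z)\norm{z}^{2d}$ is a squared norm, then $N_+>0$ and
\begin{equation}
\frac{N_-}{N_+}<L-1.
\end{equation}
\item For every $\varepsilon>0$, some $r\in\Psi_d$ has
$N_-/N_+\geq L-1-\varepsilon$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:d1} is the case $d=1$, where $L=n$. Moreover,
\begin{equation}
L-1=\prod_{j=1}^{n-1}\Bigl(1+\frac dj\Bigr)-1\geq\frac{d^{n-1}}{(n-1)!},
\end{equation}
so (ii) gives examples with $N_-/N_+\geq C_nd^{n-1}$ for any positive
$C_n<1/(n-1)!$. The constant obtained in \cite{HL} is $2^{-n(n-1)/2}$.

In \cite{HL} the upper bound is proved by bringing the coefficients of $f$ and
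$g$ to a partial row-echelon form and counting pivots. Grundmeier and
Halfpap~\cite{GH} found a better route, which compares the ideals generated by
$f$ and by $f\oplus g$. Using Macaulay's theorem on Hilbert functions, they
obtained the finer inequality $N_-\leq(L-1)(N_+-1)$ for bihomogeneous $r$, and
they mention that it also has a direct proof. Gao~\cite{Gao} refined their
estimates, again by Macaulay's theorem. Our proof of (i) is the dimension count
of \cite{GH}, with Macaulay's theorem replaced by the injectivity of
multiplication by $z_1^d$. In this form it needs neither homogeneity nor a
monomial order.

The main simplification is in the examples. Those of \cite{HL} are diagonal,
meaning that the $f_j$ and $g_j$ are multiples of monomials. They come from
three constructions: a congruence pattern for $d=1$, a periodic pattern for
$n=2$, and an induction on $n$ for the remaining cases. The difficulty is that
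a diagonal example requires an economical covering of a lattice by translates
of a simplex. We describe polynomials by their values along a sequence of
points instead of by their coefficients. The covering problem is then replaced
by that of cutting a list into blocks of length $L$, and one argument handles
all $n$ and $d$.

The points we use are familiar from work on sparse polynomials by Grigoriev and
Karpinski~\cite{GK} and by Ben-Or and Tiwari~\cite{BT}. What we deduce from
them, Lemma~\ref{lemma:generate}, is an asymptotic form of known results on
ideals of generic forms, due to Hochster and Laksov~\cite{HoLa} for $d=1$ and
to Nenashev~\cite{Nenashev} for all $d$. Nenashev obtains a bounded error term
by combining a genericity argument with the irreducibility of the space of
forms under linear changes of coordinates. We need neither these results nor
their methods. To our knowledge, part (ii) of Theorem~\ref{thm:main} has not
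been observed before for $n\geq3$ and $d\geq2$.

\section{Preliminaries}

Fix $n\geq2$ and $d\geq1$. Let $\sP_m\subset\C[z_1,\dots,z_n]$ be the space of
homogeneous polynomials of degree $m$, and put
$D_m=\dim\sP_m=\binom{n-1+m}{n-1}$. Thus $L=D_d$. For a vector space $F$ of
holomorphic polynomials, $F\sP_d$ denotes the span of the products $pw$ with
$p\in F$ and $w\in\sP_d$.

The following standard fact turns both parts of Theorem~\ref{thm:main} into
questions about dimensions. The ``only if'' direction goes back to
D'Angelo~\cite{DAngelo}; see also \cite[Lemma 1]{GH} and
\cite[Section 2]{WYZ}. The ``if'' direction is the device of enlarging the
positive coefficients, which \cite{HL} uses for diagonal polynomials.

\begin{prop}\label{prop:span}
Let $f$ and $g$ be holomorphic polynomial mappings whose components span $F$
and $G$, respectively. Then $(K\norm{f}^2-\norm{g}^2)\norm{z}^{2d}$ is a
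squared norm for some $K>0$ if and only if $G\sP_d\subset F\sP_d$.
\end{prop}

\begin{proof}
We have $\norm{z}^{2d}=\sum_{\abs{\alpha}=d}\abs{c_\alpha z^\alpha}^2$ with all
$c_\alpha>0$. Let $A$ and $B$ be the mappings with components
$c_\alpha z^\alpha f_j$ and $c_\alpha z^\alpha g_j$. These components span
$F\sP_d$ and $G\sP_d$, and the polynomial in question is
$K\norm{A}^2-\norm{B}^2$.

Suppose that it equals $\norm{h}^2$, and let $\lambda$ be any linear functional
on $\C[z_1,\dots,z_n]$ that vanishes on $F\sP_d$. The linear map defined by
$z^\alpha\bar z^\beta\mapsto\lambda(z^\alpha)\overline{\lambda(z^\beta)}$ sends
$\abs{p}^2$ to $\abs{\lambda(p)}^2$ for every holomorphic polynomial $p$.
Applying it gives $-\sum\abs{\lambda(B_j)}^2=\sum\abs{\lambda(h_j)}^2$, so
$\lambda$ vanishes on $G\sP_d$. Hence $G\sP_d\subset F\sP_d$.

Conversely, the inclusion says that $B=MA$ for a constant matrix $M$. For large
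$K$ the matrix $KI-M^*M$ is positive definite, and
$K\norm{A}^2-\norm{B}^2=\norm{(KI-M^*M)^{1/2}A}^2$.
\end{proof}

\section{Upper bound on \texorpdfstring{$N_-/N_+$}{N-/N+}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Write $r$ as in \eqref{eq:decomp}. Let $F$ be the span of the $f_j$, and let
$V\neq0$ be the span of the $f_j$ and $g_j$ together.
Proposition~\ref{prop:span} gives $V\sP_d=F\sP_d$. The subspace $z_1^dV$ of
$V\sP_d$ is proper: if $v$ has the largest degree in $z_2$ among the nonzero
elements of $V$, then $z_2^dv\notin z_1^dV$. Therefore
\begin{equation}
N_++N_-=\dim z_1^dV<\dim V\sP_d=\dim F\sP_d\leq LN_+ .
\end{equation}
It follows that $N_+>0$ and $N_-/N_+<L-1$.
\end{proof}

\section{A class of examples for all \texorpdfstring{$d$}{d}}

In view of Proposition~\ref{prop:span}, we look for a subspace
$F\subset\sP_m$ of dimension about $D_m/L$ with $F\sP_d=\sP_{m+d}$.

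\begin{lemma}\label{lemma:generate}
For every $m\geq0$ there is a subspace $F\subset\sP_m$ such that
$F\sP_d=\sP_{m+d}$ and
\begin{equation}\label{eq:dimF}
\dim F\leq\lceil D_m/L\rceil+D_{m+d}-D_m .
\end{equation}
\end{lemma}

\begin{proof}
Let $q=(q_1,\dots,q_n)$ consist of $n$ distinct primes, and consider the points
\begin{equation}
a_t=(q_1^t,\dots,q_n^t)\in\C^n,\qquad t=1,2,3,\dots.
\end{equation}
The monomial $z^\alpha$ takes the value $(q^\alpha)^t$ at $a_t$, and the
numbers $q^\alpha$ are distinct and nonzero. So, for any $e\geq0$, the values
of the $D_e$ monomials of degree $e$ at $D_e$ consecutive points $a_t$ form an
invertible Vandermonde matrix, up to a nonzero factor for each monomial. Hence
\begin{equation}\label{eq:interp}
\text{elements of $\sP_e$ take arbitrary values at any $D_e$ consecutive
points $a_t$.}
\end{equation}

Cut the list $a_1,\dots,a_{D_m}$ into $k=\lceil D_m/L\rceil$ blocks of at most
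$L$ consecutive points. By \eqref{eq:interp} with $e=m$, there is
$p_j\in\sP_m$ equal to $1$ on the $j$th block and to $0$ on the other blocks.
Let $E$ be the span of $p_1,\dots,p_k$. For $w_1,\dots,w_k\in\sP_d$, the
element
\begin{equation}
p_1w_1+\dots+p_kw_k
\end{equation}
of $E\sP_d$ agrees with $w_j$ on the $j$th block. By \eqref{eq:interp} with
$e=d$, the values of $w_j$ on that block can be chosen freely. Thus elements of
$E\sP_d$ take arbitrary values at all $D_m$ points, and so
$\dim E\sP_d\geq D_m$.

Consequently $\sP_{m+d}$ is spanned by $E\sP_d$ and at most $D_{m+d}-D_m$
monomials. Choose a divisor of degree $m$ of each of these monomials, and let
$F$ be the span of $E$ and the chosen divisors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $F$ as in Lemma~\ref{lemma:generate}. Let the components of $f$ be a basis
of $F$, and let the components of $g$ complete it to a basis of $\sP_m$. Since
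$F\sP_d$ is all of $\sP_{m+d}$, Proposition~\ref{prop:span} provides $K>0$ with
\begin{equation}
r=\norm{\sqrt K f}^2-\norm{g}^2\in\Psi_d .
\end{equation}
The components of $\sqrt Kf$ and $g$ are linearly independent, so $N_+=\dim F$
and $N_++N_-=D_m$. By \eqref{eq:dimF},
\begin{equation}
\frac{N_-}{N_+}\geq\frac{D_m}{\lceil D_m/L\rceil+D_{m+d}-D_m}-1 .
\end{equation}
As $D_m$ is a polynomial in $m$ of degree $n-1\geq1$, we have $D_m\to\infty$
and $D_{m+d}/D_m\to1$ when $m\to\infty$. The right-hand side therefore tends
to $L-1$.
\end{proof}

Theorems~\ref{thm:d1} and~\ref{thm:main} are now proved. We close by comparing
our examples with the diagonal ones.

\begin{remark}
For $n=3$, experiments with diagonal polynomials led Halfpap and Lebl to
suggest that the optimal bound might be $\lfloor(d+2)^2/3\rfloor-1$, which is
$4$ when $d=2$. With $n=3$, $d=2$, and $m=200$, the construction above gives
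$N_++N_-=20301$ and $N_+\leq3384+405=3789$, so that $N_-/N_+>4.3$. Our examples
are not required to be diagonal, and we make no claim about the optimal bound
within the diagonal class.
\end{remark}

\end{document}
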